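\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{Shortest topological defects that trap $n$ elastic modes in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lengthening one cell of a periodic rod is known to bring two, three or more localized torsional modes into a band gap. Here we determine how short a defect can be and still hold $n$ modes, when its cross section may vary {\it arbitrarily} between two given values. The minimal length is $(n-2)\ell$, with $\ell$ given explicitly, up to a fixed number of wavelengths per mode. This holds for every gap and every contrast, and a design with only two radii achieves it. In a narrow gap each mode after the second costs a length logarithmic in the inverse gap width, while for the lengthened cell the cost is proportional to the inverse width. We also obtain the best constant in the log-H\"older bound for the integrated density of states of such rods.
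\end{abstract}
\maketitle

\section{Introduction}

Morales, M\'endez-S\'anchez and Flores \cite{Morales} studied torsional waves in a notched rod with a topological defect, obtained by adding a length $\chi$ to one cell. They measured two localized modes in one gap, as predicted by Gumen {\it et al} \cite{Gumen}, and found numerically that three or more appear for larger $\chi$. This raises the question of how much room a defect needs in order to hold a given number of modes.

The modes of a {\it given} defect are well understood. Korotyaev \cite{Korotyaev} proved that a pure dislocation of a periodic potential has at most two levels per gap. Bronski and Rapti \cite{Bronski} counted the levels of an inserted segment by an oscillation argument (see also Ref.~\cite{Felbacq}), and Drouot {\it et al} \cite{Drouot} treated adiabatic dislocations. Chains of well separated cavities or domain walls are known to give exponentially close levels \cite{Yariv,Lu}.

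There are also bounds valid for whole classes of media. Kirsch and Simon \cite{Kirsch} gave an exponential lower bound on level splittings, and Miller \cite{Miller} bounded the delay-bandwidth product in terms of length and contrast. Craig and Simon \cite{Craig} showed that a spectral interval of width $\delta$ contains at most ${\rm const}/\ln(1/\delta)$ levels per unit length. This order is optimal \cite{Gan}, and Gorodetski and Kleptsyn \cite{Gorodetski} rederived the bound by following the phases of two solutions. These works suggest a logarithmic law for the length of a defect, but they do not give matching upper and lower bounds for it. For a single eigenvalue or resonance, extremal structures were studied by Krein \cite{Krein} and, through minimum-time control, by Karabash {\it et al} \cite{Karabash}.

Below we solve the problem for $n$ modes, up to a bounded error per mode. We prove a lower bound on the length that holds for all profiles, and we construct a notched rod that meets it. The error is uniform in the periodic rod, the gap and the contrast. To our knowledge, even the leading coefficient for narrow gaps had not been determined.

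\section{Shortest defects for torsional waves in rods: bound and construction}

\subsection{The rod and the main result}

As in Ref.~\cite{Morales}, we treat the rod as one dimensional. The angle of twist $u$ obeys
\begin{equation}
(Ju')'+k^2Ju=0, \label{wave}
\end{equation}
with $u$ and $Ju'$ continuous. The wave number $k$ is proportional to the frequency, and the polar moment $J(x)$ is proportional to the square of the cross section area.

The defect occupies $0<x<L$, where the area may be any measurable function with values between $s$ and $S>s$. We put
\begin{equation}
\rho=\frac Ss,\qquad C=\frac{\rho+\rho^{-1}}2,\qquad r=\frac{\rho^2-1}{\rho^2+1},
\end{equation}
and normalize $J$ so that the {\it admissible} profiles are those with $\rho^{-1}\le J\le\rho$.

A semi-infinite periodic rod, called an arm, is attached at each end of the defect. In the arms $J$ need only lie between two positive constants. The right arm is translated rigidly when $L$ changes. We fix an interval $(a,b)$ of wave numbers, with $0<a<b$, that is contained in a gap of each arm, and write
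\[
\delta=b-a,\qquad k_0=(a+b)/2 .
\]
A localized mode is a square integrable solution of Eq.~(\ref{wave}). We denote by $L_n$ the infimum of the lengths of admissible defects with at least $n$ localized modes in $(a,b)$.

We speak of the {\it standard case} when the arms come from cutting one periodic rod at a point and $(a,b)$ is a whole gap. The defect of Ref.~\cite{Morales} is of this kind, with $J=\rho$ and $L=\chi$.

To a real solution we attach the Pr\"ufer angle $\theta$, defined by $\tan\theta=u/m$ with $m=Ju'/k$. Let $\theta_-(k)$ be the angle at $x=0$ of the solution that decays to the left. Let $\theta_+(k)$ be the angle at $x=L$ of the one that decays to the right. Both are chosen continuous on $[a,b]$. The arms enter our result only through
\[
\Delta_-=\theta_-(b)-\theta_-(a),\qquad \Delta_+=\theta_+(a)-\theta_+(b).
\]
We shall see that $0<\Delta_\pm<\pi$, and that $\Delta_-+\Delta_+=\pi$ in the standard case. Finally, let
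\begin{equation}
\gamma=gk_0,\qquad g=\max\left\{\frac{\arccosh(C\sin\tau)}{\tau}:\ 0<\tau<\pi,\ C\sin\tau\ge1\right\}. \label{g}
\end{equation}
The quotient in Eq.~(\ref{g}), multiplied by $k_0$, is the Bloch attenuation rate at $k_0$ of a rod whose thick and thin cylinders all have length $\tau/k_0$.

\begin{theorem}
There is an absolute constant $A$ such that, for all $\rho>1$, all arms and intervals as above, and all $n\ge2$,
\begin{equation}
|L_n-\Lambda_n|\le\frac{An}{Ck_0},\qquad
\Lambda_n=\max\left\{0,\int_{\Delta_-}^{(n-1)\pi-\Delta_+}\frac{d\phi}{C\delta+2\gamma|\sin\phi|}\right\}. \label{main}
\end{equation}
The upper bound is achieved with finitely many cylinders of areas $S$ and $s$, arranged by the rule (\ref{rule}) below. In the standard case $\Lambda_n=(n-2)\ell$, where
\begin{equation}
\ell=\int_0^\pi\frac{d\phi}{C\delta+2\gamma\sin\phi}
=\frac{2}{C\delta}\,\frac{\arccosh z}{\sqrt{z^2-1}},\qquad z=\frac{2\gamma}{C\delta}. \label{ell}
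\end{equation}
\end{theorem}

The quotient $\arccosh z/\sqrt{z^2-1}$ is read as $\arccos z/\sqrt{1-z^2}$ for $z<1$, and as $1$ for $z=1$. We show below that $g<C$, which gives $Ck_0\ell\ge\ln(1+\pi k_0/\delta)$. In the standard case, therefore,
\[
\frac{L_n}{(n-2)\ell}\to1\qquad\text{as }\delta/k_0\to0,
\]
uniformly in $n\ge3$, in the contrast and in the periodic rod.

The next four subsections contain the proof. In them all constants, including those implied by $O(\cdot)$, are absolute.

\subsection{Counting the modes with two angles}

We first recall the usual oscillation count \cite{Bronski,Felbacq}. Equation (\ref{wave}) reads $u'=km/J$, $m'=-kJu$. Hence
\begin{equation}
\theta'=kC(\mu-\nu\cos2\theta),\qquad \mu=\frac{J+J^{-1}}{2C},\qquad \nu=\frac{J-J^{-1}}{2C}. \label{prufer}
\end{equation}
Admissible profiles have $\mu\le1$, $|\nu|\le r$ and $\mu-|\nu|\ge1/(\rho C)$. The extreme values $J=\rho^{\sigma}$, $\sigma=\pm1$, give $\mu=1$ and $\nu=\sigma r$.

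Differentiating the system with respect to $k$ gives
\[
\left[(u^2+m^2)\,\partial_k\theta\right]'=Ju^2+m^2/J>0 .
\]
Integrating from $\mp\infty$, we see that the angle $\theta(x,k)$ of the solution decaying to the left increases strictly with $k$, and that $\theta_+$ decreases strictly. In a periodic rod the two decaying Floquet solutions are independent inside a gap, and their directions merge at its edges \cite{Eastham}. For such a rod $\theta_--\theta_+$ thus increases by exactly $\pi$ across a whole gap. Applied to the rod from which each arm is cut, this proves the statements made about $\Delta_\pm$.

The localized modes are the $k\in(a,b)$ at which the strictly increasing function
\[
\Theta(k)=\theta(L,k)-\theta_+(k)
\]
is a multiple of $\pi$. Write $\theta_a$ and $\theta_b$ for $\theta(x,a)$ and $\theta(x,b)$, and set
\[
\phi=\theta_b-\theta_a,\qquad \psi=\theta_b+\theta_a .
\]
Then $\phi=\Delta_-$ at $x=0$, and $\Theta(b)-\Theta(a)=\phi|_{x=L}+\Delta_+$. A defect with $n$ modes must therefore satisfy
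\begin{equation}
\phi|_{x=L}>\phi_*\equiv(n-1)\pi-\Delta_+ . \label{need}
\end{equation}

We use the variable $t=2Ck_0x$, which we call time, and put $\eta=\delta/(2k_0)<1$. Equation (\ref{prufer}) gives $2\dot\theta_b=(1+\eta)(P+Q)$ and $2\dot\theta_a=(1-\eta)(P-Q)$, where
\[
P=\mu-\nu\cos\psi\cos\phi,\qquad Q=\nu\sin\psi\sin\phi .
\]
Thus
\begin{equation}
\dot\phi=\eta P+Q,\qquad \dot\psi=P+\eta Q. \label{system}
\end{equation}
Since $\theta_a$ and $\theta_b$ both increase, $|\dot\phi|<\dot\psi$. Near a multiple of $\pi$ we have $\dot\phi>0$, so $\phi$ crosses each multiple at most once.

The system is unchanged if the same multiple of $\pi$ is subtracted from $\phi$ and $\psi$. In local formulas we use the {\it reduced} angles so obtained, with $0\le\phi<\pi$, and we abbreviate $p=\sin\phi\ge0$ and $q=\cos\phi$.

\subsection{The largest attenuation rate}

We need the solution of the problem at a single frequency. The following lemma is an explicit form of the extremal norm used in the stability theory of switched systems \cite{Barabanov,Margaliot}.

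\begin{lemma}
Let $\Gamma=g/C$ and $\psi_0=\arctan\Gamma$. Then
\begin{equation}
r/2\le\Gamma<r,\qquad 1-r\cos\psi_0>1/10 . \label{Gamma}
\end{equation}
There is a continuous $\pi$-periodic function $w$, with zero mean and $|w|\le20r$, such that for all admissible $J$
\begin{equation}
H(\psi,J)\equiv\nu\sin\psi+w(\psi)(\mu-\nu\cos\psi)\le\Gamma. \label{H}
\end{equation}
Equality holds for $J=\rho^\sigma$ with $\sigma=\sgn\sin(\psi-\psi_0)$. For the opposite sign, $\Gamma-H\le30r|\sin(\psi-\psi_0)|$.
\end{lemma}

{\it Proof.} For $0\le G\le r$ consider
\[
w(\psi)=\min_{\sigma=\pm1}\frac{G-\sigma r\sin\psi}{1-\sigma r\cos\psi}.
\]
The minimum is attained at $\sigma_*=\sgn(\sin\psi-G\cos\psi)$. The mean of $w$ is continuous in $G$, negative at $G=0$ and positive at $G=r$. We choose $G$ so that it vanishes.

By construction $H\le G$ at $J=\rho^{\pm1}$, with equality at $J=\rho^{\sigma_*}$. As a function of $\ln J$, $H$ equals its own second derivative, so it has no positive interior maximum. Hence $H\le G$ for all admissible $J$.

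To identify $G$, take $|\alpha|\le\pi/2$ and define $\tau\in(0,\pi)$ by $\cot\tau=Cr\sin\alpha$. Using $1-r^2=C^{-2}$, one finds
\[
\int_\alpha^{\alpha+\pi}\frac{d\psi}{1-r\cos\psi}=2C\tau,\qquad
\int_\alpha^{\alpha+\pi}\frac{r\sin\psi\,d\psi}{1-r\cos\psi}=\ln\frac{1+r\cos\alpha}{1-r\cos\alpha}=2\arccosh(C\sin\tau).
\]
Since $w$ is a minimum and has zero mean, $GC\tau\ge\arccosh(C\sin\tau)$, with equality at $\alpha=\arctan G$. As $\alpha$ varies, $\tau$ covers the range in Eq.~(\ref{g}). So $G=\Gamma$.

At $\mu=1$ the expression in Eq.~(\ref{H}) is affine in $\nu$, so it is at most $\Gamma$ for every $|\nu|\le r$. The choice $\nu=r\sin\psi$ gives
\[
0=\int_0^\pi w\,d\psi\le\int_0^\pi\frac{\Gamma-r\sin^2\psi}{1-r\sin\psi\cos\psi}\,d\psi .
\]
The symmetry $\psi\to\pi/2-\psi$ allows us to replace $\sin^2\psi$ by $1/2$. Hence $\Gamma\ge r/2$, and $r\cos\psi_0<2/\sqrt5<9/10$.

Finally, $\sigma_*\cos\psi\le\cos\psi_0$, so the denominator of $w$ exceeds $1/10$ and $|w|\le20r$. The two values $H(\psi,\rho^{\pm1})$ differ by
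\[
2r|\sin\psi-w\cos\psi|=\frac{2r|\sin\psi-\Gamma\cos\psi|}{1-\sigma_*r\cos\psi}\le30r|\sin(\psi-\psi_0)|.\qquad\square
\]

The primitive $W(\psi)=\int_0^\psi w$ is $\pi$-periodic and $O(r)$. For any real solution, the $x$-derivative of $W(2\theta)-\ln(u^2+m^2)$ is $2kCH(2\theta,J)\le2kg$. Thus $\gamma$ is the largest attenuation rate that any admissible profile can produce at $k_0$.

\subsection{The lower bound}

We look for a function of the two angles that cannot grow appreciably faster than $t$. Let
\[
v=\eta+\Gamma p,\qquad y=F(\phi)=\int_0^\phi\frac{d\phi'}{\eta+\Gamma|\sin\phi'|},
\]
where $F$ takes the unreduced angle. With $y_0=F(\Delta_-)$ and $y_*=F(\phi_*)$ we have
\[
2Ck_0\Lambda_n=\max\{0,y_*-y_0\}.
\]
By Eqs.~(\ref{system}) and (\ref{Gamma}), $|\dot\phi|\le2\eta+rp\le2v$, so $|\dot y|\le2$.

To remove the oscillations of $y$ we define
\begin{equation}
V=y+\frac pv\,U,\qquad U=\frac{1+q}2\,W(\psi)-\frac{1-q}2\,W(-\psi).
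\end{equation}
The correction vanishes when $\phi$ is a multiple of $\pi$, so $V$ is Lipschitz along every trajectory. Since $p/v\le2/r$, we have $V=y+O(1)$.

Errors will be measured by
\[
E=r\,\frac{\eta+\Gamma p^2}{v},
\]
which we regard as a periodic function $E(y)$, with period $F(\pi)$. Clearly $r\eta/v\le E\le r$. From $pv\le\eta+\Gamma p^2$ we get $rp\le E$ and
\begin{equation}
\left|\frac{d\ln E}{dy}\right|=\Gamma|q|\left|\frac{2pv}{\eta+\Gamma p^2}-1\right|\le1. \label{slow}
\end{equation}
So $E$ changes by a bounded factor when its argument changes by $O(1)$. Using $\sin\phi\ge2\phi/\pi$ on $[0,\pi/2]$, we also find
\begin{equation}
\int_0^{F(\pi)}E\,dy=r\int_0^\pi\frac{\eta+\Gamma p^2}{v^2}\,d\phi\le r\left(\frac\pi\Gamma+\frac\pi\Gamma\right)\le4\pi. \label{intE}
\end{equation}

\begin{lemma}
For every admissible profile, $\dot V\le1+O(E)$ almost everywhere. If the profile obeys the rule
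\begin{equation}
J=\rho^\sigma,\qquad \sigma=\sgn\sin(\psi-\psi_0\cos\phi), \label{rule}
\end{equation}
in the reduced angles, then $\dot V=1+O(E)$.
\end{lemma}

{\it Proof.} We have
\[
\dot V=\frac{\eta P+Q}{v}+\frac pv\,(P+\eta Q)\,\partial_\psi U+\dot\phi\left(\frac{\eta q}{v^2}\,U+\frac pv\,\partial_\phi U\right).
\]
Here $U$ and $\partial_\psi U$ are $O(r)$, and $\partial_\phi U=O(rp)$. Since $|\dot\phi|\le2v$, the last term is $O(r\eta/v+rp^2)=O(E)$. The term containing $\eta Q$ is $O(r\eta/v)$, and so is $\eta(P-\mu)/v$. Therefore
\[
\dot V=\frac{\eta\mu}{v}+\frac pv\left[\nu\sin\psi+(\mu-\nu q\cos\psi)\,\partial_\psi U\right]+O(E).
\]
The bracket equals $\bar H+\frac12p^2\nu\cos\psi\,[w(\psi)-w(-\psi)]$, where
\[
\bar H=\frac{1+q}2\,H(\psi,J)+\frac{1-q}2\,H(-\psi,J^{-1}).
\]
Any term $O(r^2p^2)$ in the bracket contributes $O(rp^2)=O(E)$ to $\dot V$. Hence
\begin{equation}
\dot V=\frac{\eta\mu+p\bar H}{\eta+p\Gamma}+O(E). \label{Vdot}
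\end{equation}
The first claim follows from $\mu\le1$ and $\bar H\le\Gamma$.

Under the rule, $\mu=1$. By Lemma 1, $H(\psi,J)=\Gamma$ unless $\psi$ lies, modulo $\pi$, between $q\psi_0$ and $\psi_0$. There the deficit is at most $30r^2(1-q)$, because $\psi_0<r$. Similarly, $H(-\psi,J^{-1})=\Gamma$ unless $\psi$ lies, modulo $\pi$, between $-\psi_0$ and $q\psi_0$, where the deficit is at most $30r^2(1+q)$. Thus $\Gamma-\bar H\le30r^2p^2$, and Eq.~(\ref{Vdot}) gives the second claim. $\square$

By Lemma 2, Eq.~(\ref{slow}) and $V=y+O(1)$, there is a constant $K$ such that
\[
\dot V\le1+KE(V)
\]
for every admissible profile. Suppose that $y_*>y_0$, since otherwise the lower bound is trivial. By Eq.~(\ref{need}), a defect with $n$ modes contains a time $t_*$ at which $y=y_*$. Then
\begin{equation}
t_*\ge\int_{V(0)}^{V(t_*)}\frac{dV}{1+KE(V)}\ge y_*-y_0-K\int_{y_0}^{y_*}E\,dy-O(1). \label{lower}
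\end{equation}
The last integral covers fewer than $n$ periods, so it is $O(n)$ by Eq.~(\ref{intE}). Dividing by $2Ck_0$ gives the lower bound in Theorem 1.

\subsection{A rod that meets the bound}

We build the defect from left to right. Starting from the angles supplied by the left arm, we integrate Eq.~(\ref{system}) and choose the thick or the thin cylinder by the rule (\ref{rule}).

We first check that this defines a profile. Let $\xi=\psi-q\psi_0$. Take $\sigma=1$, since the other case follows from $\psi\to\psi+\pi$. Modulo $2\pi$ we then have $q\psi_0\le\psi\le q\psi_0+\pi$. As $\psi_0<\pi/4$, this implies
\[
q\cos\psi\le|q|\cos(q\psi_0)\le\cos\psi_0,\qquad \psi_0\le\psi+\phi\le2\pi-\psi_0 .
\]
By Eq.~(\ref{Gamma}), both $P=1-rq\cos\psi$ and $P+Q=1-r\cos(\psi+\phi)$ lie between $1/10$ and $2$. So does their convex combination $\dot\psi$. Using $\dot\xi=\dot\psi+\psi_0p\dot\phi$ and $|\dot\phi|<\dot\psi$, we obtain
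\begin{equation}
P\ge\frac1{10},\qquad \dot\theta_b\ge\frac1{20},\qquad \frac1{50}\le\dot\xi\le4. \label{speeds}
\end{equation}
Thus $\xi$ crosses the switching values transversally. As long as $\phi$ stays between two multiples of $\pi$, consecutive switches are separated by times between $\pi/4$ and $50\pi$. Since $\dot\phi\le2$, crossings of multiples of $\pi$ by $\phi$ are at least $\pi/2$ apart in time. A length $L$ of the construction therefore consists of $O(1+Ck_0L)$ cylinders.

Lemma 2 alone does not prevent the construction from stalling where $E$ is of order one. The next lemma does.

\begin{lemma}
There is an absolute constant $T$ such that, under the rule (\ref{rule}), $V(t+T)\ge V(t)+1$ for all $t\ge0$.
\end{lemma}

{\it Proof.} Since $E\le r$, Lemma 2 gives $\dot V\ge1/2$ when $r$ is below some absolute constant $r_0>0$. Assume from now on that $r\ge r_0$.

Around each multiple of $\pi$ consider the zone $p\le\eta/20$. There $\dot\phi\ge\eta/10-p\ge\eta/20$ and $v\le2\eta$. Each zone is thus crossed at most once, with $\dot y\ge1/40$.

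Next consider a complete cylinder, running from one switch to the next, during which $\phi$ stays outside the zones. In it $\mu=1$ and $\nu=\sigma r$ is constant, and Eq.~(\ref{system}) gives
\[
\frac{d}{dt}\,\frac{q-\sigma r\cos\psi}{p}=\frac{Q\dot\psi-P\dot\phi}{p^2}=-\eta\,\frac{P^2-Q^2}{p^2}\le0 .
\]
At the start of the cylinder $\sigma\cos\psi=\cos(q\psi_0)\ge1/2$. At its end $\sigma\cos\psi=-\cos(q\psi_0)\le-1/2$. Labelling the two ends by 1 and 2, we get
\[
\frac{q_2+r/2}{p_2}\le\frac{q_1-r/2}{p_1},\qquad\text{that is,}\qquad \sin(\phi_2-\phi_1)\ge\frac r2\,(p_1+p_2).
\]
Both reduced angles lie in $(0,\pi)$, so $\phi_2\ge\phi_1+rp_1/2$. On $[\phi_1,\phi_1+rp_1/2]$ we have $v\le\eta+2p_1\le22p_1$. The cylinder therefore raises $y$ by at least $r_0/44$, in a time at most $50\pi$.

Now take a time interval of length $T$, and let $Y$ be the change of $y$ over it. Divide the interval into stays in the zones and $M$ passages outside them. Each passage consists of complete cylinders and at most two incomplete ones. The latter last at most $50\pi$ each, with $|\dot y|\le2$. Hence
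\[
Y\ge\kappa T-K'M
\]
for absolute constants $\kappa,K'>0$. If $M\ge2$, then $M-1$ zones are crossed completely, so $Y\ge(M-2)F(\pi)\ge M-2$. In all cases $M\le2+\max\{Y,0\}$, and therefore
\[
(1+K')\max\{Y,0\}\ge\kappa T-2K' .
\]
As $V=y+O(1)$, a sufficiently large absolute $T$ has the required property. $\square$

Put $V_i=V(iT)$, so that $1\le V_{i+1}-V_i\le O(1)$. For $iT\le t\le(i+1)T$ we have $|y(t)-V_i|<B$, with $B$ an absolute constant. By Eq.~(\ref{slow}), $E(y(t))$ is then at most a constant times $\int_{V_i}^{V_{i+1}}E\,dy$. Integrating $\dot V=1+O(E)$ over this step gives
\[
T\le V_{i+1}-V_i+O\left(\int_{V_i}^{V_{i+1}}E\,dy\right).
\]
Let $I$ be the first index with $V_I\ge y_*+B$. Then $\phi>\phi_*$ for all $t\ge IT$. Moreover $V_0=y_0+O(1)$, and either $I=0$ or $V_I=y_*+O(1)$. Summing over $i<I$ and using Eq.~(\ref{intE}), we find
\begin{equation}
IT\le\max\{0,y_*-y_0\}+O(n). \label{upper}
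\end{equation}

It remains to choose where the defect ends. By Eq.~(\ref{speeds}), at some time in $[IT,IT+20\pi]$ the angle $\theta_b-\theta_+(b)$ equals a multiple $j\pi$. If the right arm is attached there, then $\Theta(b)=j\pi$, and $\phi>\phi_*$ gives $\Theta(a)<(j-n+1)\pi$. We attach it slightly later, so that $\Theta(b)>j\pi$ while the second inequality still holds. The open interval $(\Theta(a),\Theta(b))$ now contains at least $n$ multiples of $\pi$. Together with Eq.~(\ref{upper}), this completes the proof of Theorem 1.

\subsection{Comparison with the lengthened cell}

In the standard case we may normalize $\Theta(a)=0$ and $\Theta(b)=\pi$ at $L=0$. In a uniform insert $\theta$ increases by exactly $\pi$ over each length $\pi/k$. A uniform insert of length $\chi$ therefore has exactly
\begin{equation}
N(\chi)=\left\lceil\frac{b\chi}{\pi}\right\rceil-\left\lfloor\frac{a\chi}{\pi}\right\rfloor \label{count}
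\end{equation}
modes in the gap. This is the rod version of the band-edge count of Ref.~\cite{Bronski}.

We have $N(\chi)\ge n$ precisely when $(j+n-2)\pi/b<\chi<j\pi/a$ for some integer $j\ge1$. This interval is nonempty when $j\delta>(n-2)a$. The threshold for $n\ge2$ modes is thus
\begin{equation}
\chi_n=\frac\pi b\left(\left\lfloor\frac{(n-2)b}{\delta}\right\rfloor+1\right),
\end{equation}
which exceeds $(n-2)\pi/\delta$ by at most $\pi/b$.

Consider the rod of Ref.~\cite{Morales}, with period $l$ and notch width $\epsilon$. Its band-edge solutions are even or odd about the center of each cylinder. The edges of the $j$th gap consequently solve
\begin{equation}
k(l-\epsilon)+2\arctan\left(\rho^{\pm2}\tan\frac{k\epsilon}2\right)=j\pi, \label{edges}
\end{equation}
with the continuous branch of the arctangent.

As a check, take $l=10$ and $\epsilon=1$, in centimeters. The first gap has $b<\pi/9$. If $\rho^2>2+\sqrt3$, the second has $\pi/9<a<\pi/6<b<2\pi/9$. For $\chi=6$, Eq.~(\ref{count}) then gives one mode in the first gap and two in the second. For $\chi=18$ it gives two in the second. These are the numbers reported in Ref.~\cite{Morales}.

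For {\it narrow notches}, $\epsilon\to0$ at fixed $\rho$ and $j$, Eq.~(\ref{edges}) gives $k_0\to j\pi/l$ and $\delta\sim j\pi(\rho^2-\rho^{-2})\epsilon/l^2$. Then $z\to\infty$ and $\ell\sim\gamma^{-1}\ln(k_0/\delta)$. For $n\ge3$ we obtain
\begin{equation}
\chi_n\sim\frac{(n-2)\,l}{j(\rho^2-\rho^{-2})}\,\frac l\epsilon,\qquad
L_n\sim\frac{(n-2)\,l}{j\pi g}\,\ln\frac l\epsilon .
\end{equation}
The lengthened cell is exponentially longer than necessary.

For {\it shallow notches}, $r\to0$, the proof of Lemma 1 gives $w=\Gamma-r|\sin\psi|+O(r^2)$, so $g\sim2r/\pi$. If $\sin(j\pi\epsilon/l)\ne0$, Eq.~(\ref{edges}) gives $\delta\sim4r|\sin(j\pi\epsilon/l)|/l$. For $n\ge3$ it follows that
\begin{equation}
\frac{L_n}{\chi_n}\to\frac2\pi\,\frac{\arccosh z}{\sqrt{z^2-1}},\qquad z=\frac{j}{|\sin(j\pi\epsilon/l)|}.
\end{equation}
This limit never exceeds $2/\pi$. For the second gap with $\epsilon/l=1/10$ it is about $0.37$.

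\subsection{Wide gaps, level clusters and the density of states}

For wide gaps the minimal length can be found exactly, by a single-frequency argument of Krein's type \cite{Krein}. In the standard case $\Theta(a)>0$ for $L>0$, so $n$ modes require $\theta_b$ to advance by more than $(n-1)\pi$. By Eq.~(\ref{prufer}), the shortest length over which $\theta$ can advance by $\pi$ is
\[
\int_0^\pi\frac{d\theta}{kC(1+r|\cos2\theta|)}=\frac4k\arctan\frac1\rho .
\]
If $b>(n-1)a$, the profile that is fastest for $\theta_b$ completes its advance before $\theta_a$ can advance by $\pi$. Hence, for $n\ge2$,
\begin{equation}
L_n=\frac{4(n-1)}{b}\arctan\frac sS\qquad\text{whenever } b>(n-1)a. \label{wide}
\end{equation}
In particular, this gives $L_2$ for every gap.

Equation (\ref{wide}) also shows that the factor $n$ in the error term of Theorem 1 cannot be replaced by $o(n)$. Take $\epsilon=l/2$ and the first gap, whose edges satisfy $\tan(kl/4)=\rho^{\mp1}$. As $\rho\to\infty$ we have $a/b\to0$ and $Ck_0L_n\to n-1$. On the other hand, Eq.~(\ref{g}) gives $\Gamma\le\max_{x>0}x/\cosh x\le1/\sqrt2$. Therefore $Ck_0\ell=F(\pi)/2\ge\pi/\sqrt8$, and $Ck_0\Lambda_n\ge1.1\,(n-2)$.

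Theorem 1 applies as well to a small window inside a gap. Fix $\rho$, the arms and a point $k_0$ interior to a gap of each arm, and let $\delta\to0$. Then $\Delta_\pm=O(\delta)$, and
\[
L_n=(n-1)\,\gamma^{-1}\ln(k_0/\delta)+O(n),
\]
where the constants now depend on the fixed data. For large $L/n$, the narrowest window about $k_0$ in which a defect of length at most $L$ can hold $n$ modes thus has width
\begin{equation}
\delta\asymp k_0\,e^{-\gamma L/(n-1)},
\end{equation}
up to factors independent of $n$ and $L$. For rods, this is a two-sided, $n$-level counterpart of the bound of Ref.~\cite{Kirsch}.

Finally, let ${\cal N}(a,b)$ be the supremum, over all admissible periodic rods, of the number of levels per unit length in $(a,b)$. For each rod this number is $\lim_{x\to\infty}\phi/(\pi x)$. The estimates (\ref{lower}) and (\ref{upper}) did not depend on the initial angles. They show that raising $\phi$ from $0$ to $n\pi$ takes a length at least $n[\ell-O(1/Ck_0)]$, and that our construction does it within $n[\ell+O(1/Ck_0)]$.

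Repeat this piece of the construction periodically. The advance of a Pr\"ufer angle over a fixed piece varies by less than $\pi$ with the entry angle, so each period raises $\phi$ by at least $(n-2)\pi$. Letting $n\to\infty$ we obtain
\begin{equation}
\frac1{{\cal N}(a,b)}=\ell+O\left(\frac1{Ck_0}\right),\qquad
\lim_{\delta\to0}\,{\cal N}(a,b)\ln\frac{k_0}\delta=\gamma,
\end{equation}
with an absolute constant in the first formula and with $k_0$ and $\rho$ fixed in the second. For this class of media, the best asymptotic constant in the Craig--Simon bound is the largest attenuation rate.

\section{Conclusion}

We have determined the length that a topological defect needs in order to hold $n$ torsional modes in a gap. It is $(n-2)\ell$, with $\ell$ given by Eq.~(\ref{ell}), up to a bounded number of wavelengths per mode, and two radii suffice to reach it. Two modes fit in a defect shorter than half a wavelength. In a narrow gap at fixed contrast, each further mode costs asymptotically $\gamma^{-1}\ln(k_0/\delta)$, compared with $\pi/\delta$ for the defect of Ref.~\cite{Morales}.

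These results concern the one-dimensional equation (\ref{wave}) with infinite arms. We have not optimized the constant $A$, so Theorem 1 is most informative for gaps of small relative width, while Eq.~(\ref{wide}) settles the widest ones. With $J$ taken proportional to the area and $\rho^2=S/s$, Theorem 1 also covers compressional waves in rods and sound in ducts.

\begin{thebibliography}{99}
\bibitem{Morales} A. Morales, R. A. M\'endez-S\'anchez, and J. Flores, {\it Topological defects in 1D elastic waves}, arXiv:cond-mat/0304504.
\bibitem{Gumen} L. Gumen, E. Feldman, V. Yurchenko, A. Krokhin, and P. Pereyra, Physica E, as cited in Ref.~\cite{Morales}.
\bibitem{Korotyaev} E. Korotyaev, Commun. Math. Phys. {\bf 213}, (2000) 471.
\bibitem{Bronski} J. C. Bronski and Z. Rapti, {\it Dislocation defects and Diophantine approximation}, arXiv:0904.2582.
\bibitem{Felbacq} D. Felbacq, {\it Maslov indices of Cauchy lines in one-dimensional periodic and aperiodic media}, arXiv:2611.09419.
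\bibitem{Drouot} A. Drouot, C. L. Fefferman, and M. I. Weinstein, {\it Defect modes for dislocated periodic media}, arXiv:1810.05875.
\bibitem{Yariv} A. Yariv, Y. Xu, R. K. Lee, and A. Scherer, Opt. Lett. {\bf 24}, (1999) 711.
\bibitem{Lu} J. Lu, A. B. Watson, and M. I. Weinstein, {\it Dirac operators and domain walls}, arXiv:1808.01378.
\bibitem{Kirsch} W. Kirsch and B. Simon, Commun. Math. Phys. {\bf 97}, (1985) 453.
\bibitem{Miller} D. A. B. Miller, Phys. Rev. Lett. {\bf 99}, (2007) 203903.
\bibitem{Craig} W. Craig and B. Simon, Duke Math. J. {\bf 50}, (1983) 551.
\bibitem{Gan} Z. Gan and H. Kr\"uger, {\it Optimality of log H\"older continuity of the integrated density of states}, arXiv:0906.3300.
\bibitem{Gorodetski} A. Gorodetski and V. Kleptsyn, {\it Log H\"older continuity of the rotation number}, arXiv:2410.15462.
\bibitem{Krein} M. G. Krein, Amer. Math. Soc. Transl. Ser. 2 {\bf 1}, (1955) 163.
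\bibitem{Karabash} I. M. Karabash, H. Koch, and I. V. Verbytskyi, {\it Pareto optimization of resonances and minimum-time control}, arXiv:1808.09186.
\bibitem{Eastham} M. S. P. Eastham, {\it The Spectral Theory of Periodic Differential Equations} (Scottish Academic Press, Edinburgh, 1973).
\bibitem{Barabanov} N. E. Barabanov, Autom. Remote Control {\bf 49}, (1988) 152.
\bibitem{Margaliot} M. Margaliot and G. Langholz, IEEE Trans. Circuits Syst. I {\bf 50}, (2003) 227.
\end{thebibliography}
\end{document}
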